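\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\begin{center}
{\large\bf Causal Structure and Gravitational-Wave Depletion\\
in Dvali--Gabadadze--Porrati Cosmologies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine which events of a Dvali--Gabadadze--Porrati universe can
communicate through its Minkowski bulk, for an arbitrary expansion
history, in both phases and for all three spatial curvatures. The fastest
signal follows a concave envelope of the brane trajectory. For flat
spatial sections we prove that the propagator of linear tensor
perturbations reaches exactly this far. In the
Friedmann--Lema\^{\i}tre--Robertson--Walker phase the range diverges for
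emission at the big bang, yet superhorizon tensor modes stay frozen, so
shortcuts do not smooth them. In the self-accelerating phase,
long-wavelength amplitudes decay as $e^{-t/r_0}$ for every equation of
state, where $r_0$ is the crossover scale. Under the null energy
condition the same exponential, times a universal constant, bounds all
wavelengths at all times.
\end{abstract}

\section{Introduction}

In the Dvali--Gabadadze--Porrati (DGP) model \cite{DGP}, our universe is
a brane that carries its own Einstein--Hilbert term and moves in an empty
five-dimensional space. Its cosmological solutions \cite{Deffayet} fall
into a Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) phase, also
called the normal branch, and a self-accelerating phase. Lue
\cite{Lue,Review} described the brane as an expanding bubble whose
interior is the bulk of the first phase and whose exterior is the bulk of
the second. For radiation domination he found shortcuts through the
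interior that remove the particle horizon. He argued that the exterior
has none, and that large-scale perturbations should therefore lose power
in the self-accelerating phase. The size of the loss was left open.

Shortcuts have also been studied in other braneworlds
\cite{ChungFreese,Ishihara,CL}.\footnote{For superluminal propagation and
retarded Green functions on noncosmological brane backgrounds, see
\cite{HNP,Greene}.} Ishihara \cite{Ishihara} related them to the sign of
the extrinsic curvature in null directions, and asked whether they can
homogenize the universe. Caldwell and Langlois \cite{CL} computed the
range of a single bulk geodesic. Much has since been learned about DGP
perturbations. The scalar sector has been solved by numerical and scaling
methods \cite{SSH,CKSS,SeahraHu}. The tensor spectrum is known on a
de~Sitter brane, where variables separate \cite{GKS,CGKP}, and Cardoso
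{\it et al.}~\cite{CKSS} obtained from it the late-time decay
$a^{-1/Hr_0}$ on a self-accelerating brane without matter. We know of no
corresponding tensor result for a general expansion history.

In this paper we leave the equation of state arbitrary. We first find the
exact causal range, which in general is not attained by a single
geodesic, and show that gravitational waves reach it. In the FLRW phase
we then bound the evolution of superhorizon tensor modes, uniformly back
to the big bang. This answers Ishihara's question in the negative for the
linear tensor sector of the DGP model. In the self-accelerating phase we
compute the tensor depletion exactly at long wavelengths and prove decay
at all wavelengths. Finally we extend the causal result to curved spatial
sections. The results on perturbations are restricted to linear tensor
modes and flat sections.

\section{Preliminaries}

\subsection{The Background}

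The bulk consists of two mirror copies of a region of Minkowski space.
Near the brane, which lies at $y=0$, the metric is \cite{Deffayet}
\begin{equation}
ds^2=-\Big(1+\frac{\epsilon|y|\ddot a}{aH_k}\Big)^2dt^2
+A^2\gamma_{ij}dx^idx^j+dy^2\ ,\qquad A=a(1+\epsilon|y|H_k)\ .
\end{equation}
Here $\gamma_{ij}$ has curvature $k=0,\pm1$, while $H=\dot a/a$ and
$H_k=(H^2+k/a^2)^{1/2}$. The FLRW phase has $\epsilon=-1$ and the
self-accelerating phase has $\epsilon=1$. The Friedmann equation and
energy conservation give
\begin{equation}
H_k^2-\frac{\epsilon H_k}{r_0}=\frac{\rho}{3M_P^2}\ ,\qquad
\dot H_k=-\frac{H(\rho+p)}{M_P^2\,(2H_k-\epsilon/r_0)}\ ,
\label{fried}
\end{equation}
where $\rho$ and $p$ include any brane tension.

We assume that $a(t)$ is smooth, with $\dot a>0$, $H_k>0$ and $\rho\ge0$.
In the self-accelerating phase this implies $H_k\ge1/r_0$. In either
phase the null energy condition, $\rho+p\ge0$, is equivalent to
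$\dot H_k\le0$; we impose it only where stated. We set $k=0$ until
Sec.~\ref{curved}.

\subsection{Conformal Null Coordinates}

Define
\begin{equation}
u=-\frac1A\ ,\qquad v=\int\frac{dt}{\dot a}-\frac{\epsilon|y|}{\dot a}\ .
\end{equation}
Up to a reparametrization these are the null coordinates used in
\cite{CKSS}. The inertial coordinates of \cite{DD,Lue} are $Y_-=A$,
$Y^i=Ax^i$ and $4Y_+=v+A|{\bf x}|^2$, so that
\begin{equation}
ds^2=-4\,dY_+dY_-+dY^idY^i=\frac1{u^2}\left(-du\,dv+d{\bf x}^2\right)\ .
\label{conf}
\end{equation}
The coordinates $(u,v,{\bf x})$ cover all of $Y_->0$, including the
places where $(t,y)$ break down. Since $Y_-$ cannot decrease along a
causal curve, no signal from the brane leaves this region. A curve that
enters the mirror copy can be reflected back, so one copy suffices.

Let $\eta$ be conformal time on the brane, and let a prime denote
$d/d\eta$. Then $u'=H$ and $v'=1/H$. To treat the phases together, put
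$(\alpha,\beta)=(u,v)$ for $\epsilon=-1$ and $(\alpha,\beta)=(v,u)$ for
$\epsilon=1$. On the brane,
\begin{equation}
\alpha'=H^{-\epsilon}\ ,\qquad\beta'=H^{\epsilon}\ ,\qquad
a\,\partial_y=\beta'\partial_\beta-\alpha'\partial_\alpha
=2\beta'\partial_\beta-\frac{d}{d\eta}\ .
\label{normal}
\end{equation}
The brane is thus a graph $\beta=\beta_b(\alpha)$ of slope
$H^{2\epsilon}$, and the bulk lies above it. Outgoing rays have constant
$\alpha$ and incoming rays have constant $\beta$. Given two times
$t_1<t_2$, everything that passes between them lies over the curvilinear
triangle
\begin{equation}
D=\{\alpha_1\le\alpha\le\alpha_2\ ,\ \
\beta_b(\alpha)\le\beta\le\beta_2\}\ .
\end{equation}
Subscripts $1$ and $2$ denote brane values at these times.

\subsection{Tensor Perturbations}

Perturb $\delta_{ij}$ by a transverse traceless mode with amplitude $h$
and comoving wavenumber $q$. The linearized Einstein equations and
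junction conditions are (Eqs.~(45) and (46) of \cite{CKSS})
\begin{equation}
\Box_5\big(he^{i{\bf q\cdot x}}\big)=0\ ,\qquad
\ddot h+3H\dot h+\frac{q^2}{a^2}h=\frac1{r_0}\partial_yh
\quad{\rm at}\ y=0^+\ .
\label{tensor}
\end{equation}
They hold for any $a(t)$ in the absence of anisotropic stress, because
the two sides of the second equation are the tensor parts of
$2\,\delta G^i{}_j$ and $2\,\delta K^i{}_j/r_0$. Here $G$ and $K$ are the
Einstein tensor and extrinsic curvature of the brane. For real $q$ we may
take $h$ real.

By Eq.~(\ref{conf}), the field $\psi=A^{3/2}h$ obeys
\begin{equation}
4\psi_{\alpha\beta}+q^2\psi=0\ ,
\label{KG}
\end{equation}
where Greek subscripts denote partial derivatives. With $\cH=aH$ and
$m=a/r_0$, the boundary condition becomes
$h''+2\cH h'+q^2h=m(2\beta'h_\beta-h')$. Now write
\begin{equation}
\psi=\Psi(\alpha)\,g\ ,\qquad
\Psi=a^{3/2}\exp\Big[-\frac{(1+\epsilon)(t-t_1)}{2r_0}\Big]\ ,
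\label{Psi}
\end{equation}
with $a$ and $t$ evaluated at the brane point that has the given
$\alpha$. Note that $\Psi$ increases in both phases. The boundary
condition takes the form
\begin{equation}
g''+\Gamma g'+q^2g=2mj\ ,\qquad
\Gamma=2\cH-\epsilon m\ ,\qquad j=\beta'g_\beta\ .
\label{brane}
\end{equation}
For $\epsilon=-1$ this is immediate, since $g=h$. For $\epsilon=1$ we have
$h=\Theta g$ with $\Theta=\Psi A^{-3/2}$. On the brane,
$\Theta=e^{-(t-t_1)/r_0}$, $\Theta'=-m\Theta$ and
$\beta'\Theta_\beta=-\frac32\cH\Theta$. Using $m'=\cH m$, one finds the
same term $(m^2-3\cH m)g$ on both sides, and what remains is
Eq.~(\ref{brane}). This cancellation holds for every $a(t)$.

We prescribe $g_1$ and $g_1'$ on the brane. Unless otherwise stated we
admit no incoming wave, meaning that $g_\beta=0$ on the ray
$\alpha=\alpha_1$. The case $g_1=0$ describes an impulse applied to the
brane with the bulk initially unperturbed. Integrating Eq.~(\ref{KG})
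gives $g_\beta=-q^2Vg$, where
\begin{equation}
(Vf)(\alpha,\beta)=\frac1{4\Psi(\alpha)}\int_{\alpha_1}^\alpha
\Psi(\tilde\alpha)f(\tilde\alpha,\beta)\,d\tilde\alpha\ .
\end{equation}
Let $W=a^2e^{-\epsilon t/r_0}$, so that $W'=\Gamma W$. The whole problem
is then equivalent to
\begin{align}
g&=g_0-q^2\cK g\ ,\qquad
g_0=g_1+g_1'\int_{\eta_1}^{\eta(\alpha)}\frac{W_1}{W}\,d\eta\ ,
\label{volterra}\\
\cK f&=\int_{\beta_b(\alpha)}^\beta(Vf)(\alpha,\tilde\beta)\,d\tilde\beta
+\int_{\eta_1}^{\eta(\alpha)}\frac{d\eta}{W}\int_{\eta_1}^{\eta}
W\,\big(f+2m\beta'Vf\big)_{\rm brane}\,d\tilde\eta\ .
\label{K}
\end{align}
The operator $\cK$ preserves positivity. On $D$ it satisfies
$|\cK f|\le C\int_{\beta_1}^\beta\max_\alpha|f|\,d\tilde\beta$, so its
$n$th power has norm at most $[C(\beta_2-\beta_1)]^n/n!$. The unique
solution is therefore $g=\sum_n(-q^2\cK)^ng_0$, an entire function of
$q^2$.

We also need a bound on what can return from the bulk. Let $q$ be real,
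and let $w(\alpha)>0$ be any weight for which $\omega=w/\Psi^2$ is
nonincreasing. Equation~(\ref{KG}) implies
\[
\partial_\alpha(4\omega\psi_\beta^2)+\partial_\beta(q^2\omega\psi^2)
=4\omega_\alpha\psi_\beta^2\le0\ .
\]
Integrate this over the triangle that ends at time $\eta$. Since
$\alpha'\beta'=1$, the result is
\begin{equation}
Q_w(\eta)\equiv\int_{\eta_1}^\eta w\alpha'\,(q^2g^2-4j^2)\,d\tilde\eta
\ \ge\ q^2\int_{\alpha_1}^{\alpha(\eta)}
w\,g^2\big(\tilde\alpha,\beta(\eta)\big)\,d\tilde\alpha\ \ge\ 0\ .
\label{flux}
\end{equation}
The first integral runs along the brane and the second along an incoming
ray.

\section{The Brane Worldsheet and Its Light Cones}

\subsection{The Gravitational Horizon}

Let $r_\epsilon(t_1,t_2)$ be the greatest comoving distance that a causal
curve can cover between the brane times $t_1$ and $t_2$. By
Eq.~(\ref{conf}), it is the maximum of $\int\sqrt{d\alpha\,d\beta}$ over
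nondecreasing curves in $D$ from $(\alpha_1,\beta_1)$ to
$(\alpha_2,\beta_2)$. Every smaller distance can be covered too.
Following the brane gives the photon range $r_\gamma=\eta_2-\eta_1$. A
straight chord would give
\begin{equation}
r_{\rm ch}(t_1,t_2)=\left[\Big(\frac1{a_1}-\frac1{a_2}\Big)
\int_{t_1}^{t_2}\frac{dt}{\dot a}\right]^{1/2}\ ,
\label{chord}
\end{equation}
which is the flat-bulk limit of the formula in \cite{CL}. However, the
chord may pass through the part of Minkowski space that has been removed.

Let $B(\alpha)$ be the least concave majorant of $\beta_b$ on
$[\alpha_1,\alpha_2]$. Its graph is a string pulled taut over the brane.
It is affine wherever it is off the brane, and tangent to the brane at
interior points of contact. Hence $\lambda=(dB/d\alpha)^{1/2}$ is
positive, continuous and nonincreasing. We claim that
\begin{equation}
r_\epsilon(t_1,t_2)=\int_{\alpha_1}^{\alpha_2}\lambda\,d\alpha\ .
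\label{range}
\end{equation}
That is, one adds the conformal time spent in contact with the brane to
the values of Eq.~(\ref{chord}) for the straight pieces.

The graph of $B$ lies in $D$ and attains this value. To see that no curve
does better, define
\begin{equation}
\Phi(\alpha,\beta)=\frac12\int_{\alpha_1}^\alpha\lambda\,d\tilde\alpha
+\frac12\int_{\beta_1}^\beta
\frac{d\tilde\beta}{\lambda(B^{-1}(\tilde\beta))}\ .
\end{equation}
Everywhere in $D$ we have
\begin{equation}
4\Phi_\alpha\Phi_\beta
=\frac{\lambda(\alpha)}{\lambda(B^{-1}(\beta))}\ge1\ .
\label{eikonal}
\end{equation}
For $\beta\ge B(\alpha)$ this holds because $\lambda$ is nonincreasing.
For $\beta_b(\alpha)\le\beta<B(\alpha)$, the points $\alpha$ and
$B^{-1}(\beta)$ belong to the same straight piece, and the ratio is one.
Thus $d\Phi\ge\sqrt{d\alpha\,d\beta}$ along every admissible curve. The
total change of $\Phi$ is $\int\lambda\,d\alpha$, which proves
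Eq.~(\ref{range}).

Wherever the string leaves the brane, the Cauchy--Schwarz inequality
makes it strictly longer than the arc beneath it. So
$r_\epsilon=r_\gamma$ exactly when $\beta_b$ is concave, that is, when
$H^{2\epsilon}$ is nonincreasing. By Eq.~(\ref{fried}),
\begin{equation}
r_\epsilon(t_1,t_2)=r_\gamma(t_1,t_2)
\quad\Longleftrightarrow\quad
\epsilon\,(\rho+p)\ge0\ \ \text{throughout }[t_1,t_2]\ .
\label{criterion}
\end{equation}

\subsection{The Wavefront of the Tensor Propagator}

A causal curve need not carry a signal, and the induced curvature term
tends to keep gravitons on the brane. Let $G_q(t_2,t_1)$ be the brane
value of $h$ at $t_2$ for the data $h_1=0$, $\dot h_1=1$. This is the
retarded response to transverse traceless stress. We show that, for every
finite $r_0$, {\em its spatial Fourier transform vanishes for
$|{\bf x}|>r_\epsilon$, and its support contains the whole sphere
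$|{\bf x}|=r_\epsilon$.}

The main step is to establish
\begin{equation}
\lim_{\kappa\to\infty}\kappa^{-1}\ln G_{i\kappa}=r_\epsilon\ .
\label{type}
\end{equation}
For these data $g_0>0$ when $\alpha>\alpha_1$, so every term of
$g=\sum_n(\kappa^2\cK)^ng_0$ is nonnegative.

For the upper bound, fix $\delta>0$ and put $\nu=(1+\delta)\kappa$ and
$F=e^{\nu\Phi}$. As $\nu\to\infty$, integrals of $F$ against continuous
positive weights are dominated by their upper endpoints. Uniformly on
$D$, therefore,
\[
VF\le(1+o(1))\frac{F}{4\nu\Phi_\alpha}
\le(1+o(1))\frac{F_\beta}{\nu^2}\ ,
\]
where the second step uses Eq.~(\ref{eikonal}). The first term of
$\cK F$ is then at most $(1+o(1))(F-F_b)/\nu^2$, where
$F_b=F(\alpha,\beta_b(\alpha))$. Along the brane $\Phi'\ge1$, so the
second term is at most $(1+o(1))F_b/\nu^2$. For large $\kappa$ this gives
$\kappa^2\cK F\le F/(1+\delta)$. Summing the series, we obtain
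$g\le C_\delta F$, and hence
$G_{i\kappa}=O(e^{(1+\delta)\kappa r_\epsilon})$.

For the lower bound, consider
$\phi=\psi_\beta=\frac14\kappa^2\int_{\alpha_1}^\alpha\psi\,d\tilde\alpha$.
It is nonnegative, so $\psi$ is nondecreasing in $\beta$, and $\phi$ is
nondecreasing in both variables. On a coordinate rectangle contained in
$D$, with lower corner $X$, it follows that
\[
\phi(\alpha,\beta)\ge\phi(X)+\frac{\kappa^2}4
\int_{\alpha_X}^\alpha\int_{\beta_X}^\beta
\phi\ d\tilde\beta\,d\tilde\alpha\ .
\]
Iteration shows that $\phi$ at the opposite corner is at least
$\phi(X)\,I_0(\kappa\sqrt{\Delta\alpha\Delta\beta})$, where $I_0$ is the
modified Bessel function.

Now trim the ends of the graph of $B$, raise it slightly into the
interior of $D$, and inscribe a polygon $X_0,\dots,X_n$. If the polygon
is fine enough, the rectangle spanned by each edge lies in $D$. If little
is trimmed, then $\sum\sqrt{\Delta\alpha\Delta\beta}>r_\epsilon-\delta$.
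We have $\phi(X_0)\ge c\kappa^2$ because $g\ge g_0$. Since
$\ln I_0(x)\sim x$, we get
$\phi(X_n)\ge e^{\kappa(r_\epsilon-\delta)}$ for large $\kappa$. By
monotonicity the same bound holds on a fixed final interval of the brane.
The last term in Eq.~(\ref{K}) then gives
$G_{i\kappa}\ge c\,e^{\kappa(r_\epsilon-\delta)}$ for some $c>0$. This
proves Eq.~(\ref{type}).

For real $q$, Eq.~(\ref{flux}) with $w=\Psi^2$ gives
$\int j^2d\eta\le Cq^2\int g^2d\eta$. Equation~(\ref{brane}) gives
$(g'^2+q^2g^2)'\le C(g'^2+j^2)$. By Gronwall's inequality $g'$, and hence
$G_q$, is bounded uniformly in real $q$. For complex ${\bf q}$, positivity
of the series gives $|G_q|\le G_{i|{\bf q}|}$. The
Phragm\'en--Lindel\"of principle then yields
$|G_q|\le Ce^{r_\epsilon|{\rm Im}\,{\bf q}|}$.

The Paley--Wiener--Schwartz theorem (\cite{Hormander}, Theorem 7.3.1)
states that a distribution is supported in the ball of radius $r$ if and
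only if its transform is entire and bounded by a polynomial times
$e^{r|{\rm Im}\,{\bf q}|}$. The support therefore lies in the ball of
radius $r_\epsilon$, and by Eq.~(\ref{type}) in no smaller concentric
ball. Rotational invariance completes the proof.

\section{Propagation in the FLRW Phase}

\subsection{Absence of a Particle Horizon}

For $\epsilon=-1$, Eq.~(\ref{criterion}) shows that any epoch with
$\rho+p>0$ opens a shortcut. If the null energy condition holds
throughout, the string is a single chord and $r_-=r_{\rm ch}$. Setting
$a=t^{1/2}$ in Eq.~(\ref{chord}) recovers the light cone found in
\cite{Lue}.

The horizon disappears without any energy condition. For
$t_1<t_*<t_2$, the rectangle
$[\alpha_1,\alpha_*]\times[\beta_*,\beta_2]$ lies in $D$. A curve that
follows its diagonal gives
\begin{equation}
r_-^2\ge\Big(\frac1{a_1}-\frac1{a_*}\Big)
\int_{t_*}^{t_2}\frac{dt}{\dot a}\ ,
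\end{equation}
which diverges as $a_1\to0$. Gravitational waves emitted early enough
reach arbitrarily distant comoving observers.

\subsection{Persistence of Superhorizon Perturbations}

One might then expect the bulk to affect every wavelength below $r_-$,
and so every wavelength as $a_1\to0$. The long-wavelength limit is indeed
known to be singular at $A=0$ \cite{SeahraHu}. Nevertheless,
Eq.~(\ref{flux}) controls this limit on the brane. We give the argument
for both phases.

Let $\bar g(\eta)$ and $\bar g_0(\eta)$ be the largest values of $|g|$
and $|g_0|$ on the brane up to time $\eta$. The weight $w=\Psi$ is
admissible in Eq.~(\ref{flux}). It shows that
$\int\Psi g^2d\alpha\le\bar g^2\int\Psi\,d\alpha$ along the incoming ray.
The Cauchy--Schwarz inequality then gives
\begin{equation}
|2mj|\le q^2\,b\,\bar g\ ,\qquad
b=\frac{m\beta'}{2\Psi}\int_{\alpha_1}^\alpha\Psi\,d\tilde\alpha\ .
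\end{equation}
Define a comoving length $\ell(\eta)$ by
\begin{equation}
\ell^2=\int_{\eta_1}^\eta\zeta\,d\tilde\eta\ ,\qquad
\zeta'+\Gamma\zeta=1+b\ ,\qquad\zeta(\eta_1)=0\ .
\label{ell}
\end{equation}
On the brane, Eq.~(\ref{volterra}) implies
$|g-g_0|\le q^2\int\bar g\,d(\ell^2)$. Gronwall's inequality turns this
into
\begin{equation}
|g-g_0|\le\bar g_0\,\big(e^{q^2\ell^2}-1\big)\ .
\label{long}
\end{equation}

In the FLRW phase, $\Psi\,d\alpha=a^{-1/2}da$, so $b\le m/\cH$ for every
$a_1$. Since $\Gamma=2\cH+m$, we have $1+b\le\Gamma/\cH$, and $\zeta$
cannot exceed the largest earlier value of $1/\cH$. A mode with
$\dot h_1=0$ therefore satisfies
\begin{equation}
\left|\frac{h(t_2)}{h(t_1)}-1\right|\le e^{q^2\ell^2}-1\ ,\qquad
\ell^2\le r_\gamma(t_1,t_2)\,\max_{[t_1,t_2]}\frac1{aH}\ .
\label{frozen}
\end{equation}
The same bound holds for $|G_q/G_{q=0}-1|$, because $g_0$ is then
nonnegative and increasing.

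In a decelerating universe, $\ell$ is at most the geometric mean of the
photon horizon and the comoving Hubble radius. In a four-dimensional
radiation era it is at most the photon horizon itself. The bound does not
involve $r_0$, and for such a big bang it stays finite as $a_1\to0$,
while $r_-$ diverges. A tensor inhomogeneity with $q\ell\ll1$ thus
survives, although all its parts are in causal contact. This holds both
for an initially frozen mode and for one generated on the brane.

\section{Propagation in the Self-Accelerating Phase}

\subsection{Reentry from the Bulk}

For $\epsilon=1$, Eq.~(\ref{criterion}) shows that the absence of
shortcuts stated in \cite{Lue,Review} is equivalent to the null energy
condition. Keeping the exterior of the bubble is not sufficient. Any
epoch with $\rho+p<0$, however brief, lets gravitational waves return to
the brane ahead of light. If $\rho+p<0$ throughout, the two phases
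exchange roles: $r_+=r_{\rm ch}$ and $r_-=r_\gamma$.

In the rest of this section we use $H\ge1/r_0$ in the forms
\begin{equation}
\Gamma\ge\cH\ge m\ ,\qquad m'\ge m^2\ ,\qquad
a/\Psi^2\ \text{nonincreasing}\ .
\label{SA}
\end{equation}

\subsection{Depletion at Long Wavelengths}

Since $\Psi$ increases and $\alpha'=1/H\le r_0$, we have
$b\le\frac12\cH(\eta-\eta_1)$. Equations~(\ref{ell}) and (\ref{SA}) then
give $\zeta\le\eta-\eta_1$, so that $\ell^2\le r_\gamma^2/2$. For
$g_1'=0$, Eq.~(\ref{long}) becomes
\begin{equation}
h(t_2)=h(t_1)\,e^{-(t_2-t_1)/r_0}\,(1+\theta)\ ,\qquad
|\theta|\le e^{q^2r_\gamma^2/2}-1\ .
\label{decay}
\end{equation}
The decay rate is the same for every equation of state. At $q=0$ this
can be seen directly, for Eq.~(\ref{brane}) is then
\begin{equation}
\Big(\frac d{dt}+3H\Big)\Big(\frac d{dt}+\frac1{r_0}\Big)h=0\ .
\end{equation}
For constant $H$ we recover the law $a^{-1/Hr_0}$ of \cite{CKSS}. An
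analogous closure for the scalar master variable, under power-law
expansion, appears in \cite{SSH,SeahraHu}.

Suppose instead that the mode starts frozen, with $\dot h_1=0$. Then
$g_1'=m_1g_1$, and $g_0$ changes by a fraction at most
$r_0^{-1}\int(a_1/a)^2dt$. This vanishes as $t_1$ approaches a big bang
at $t=0$. In the long-wavelength limit the primordial tensor power is
therefore multiplied by $e^{-2t/r_0}$, whereas general relativity
conserves it.

For a universe of dust with no tension,
$\Omega_m\equiv\rho/3M_P^2H^2=1-1/Hr_0$, and Eq.~(\ref{fried}) gives
$r_0\dot\Omega_m=-3\Omega_m/(1+\Omega_m)$. Hence
\begin{equation}
\lim_{q\to0}\frac{P_h(q,t)}{P_h(q,0)}
=\left(\Omega_m\,e^{\Omega_m-1}\right)^{2/3}\ ,
\end{equation}
which is about $0.28$ at $\Omega_m=0.3$.

\subsection{Depletion at All Wavelengths}

For any $q>0$, measure the initial amplitude by
\begin{equation}
\cA^2=g_1^2+\frac{g_1'^2}{q^2}
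=h_1^2+\frac{a_1^2}{q^2}\Big(\dot h_1+\frac{h_1}{r_0}\Big)^2\ .
\end{equation}
We prove that, for all $t\ge t_1$,
\begin{align}
|h(t)|&\le\cA\,e^{-3(t-t_1)/4r_0}&&\text{for any equation of state,}
\label{all1}\\
|h(t)|&\le7\cA\,e^{-(t-t_1)/r_0}&&\text{if }\rho+p\ge0\ .
\label{all2}
\end{align}
The first bound shows that depletion occurs even when shortcuts exist.
By Eq.~(\ref{decay}), the second is optimal apart from the factor $7$.

For the first bound, let $E=g'^2+q^2g^2$. Equations~(\ref{brane}) and
(\ref{SA}) give
\[
E'=-2\Gamma g'^2+4mjg'\le2m^2j^2/\cH\ .
\]
The weight $w=a/r_0^2$ is admissible in Eq.~(\ref{flux}), and it has
$w\alpha'=m^2/\cH\le m$. Hence $E\le E_1+\frac12\int mE\,d\eta$. Since
$m\,d\eta=dt/r_0$, we get $E\le q^2\cA^2e^{(t-t_1)/2r_0}$, which implies
Eq.~(\ref{all1}).

For the second bound, the null energy condition makes $w=mH$ admissible.
Thus
\[
Q=\int_{\eta_1}^\eta m\,(q^2g^2-4j^2)\,d\tilde\eta\ \ge\ 0\ .
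\]
Put $f=g'+\frac12mg$ and $L=f^2+(q^2-\frac34m^2)g^2$. Differentiating,
and using Eq.~(\ref{brane}) and $m'=\cH m$, we find
\begin{equation}
(L+Q)'=-(\cH-m)\big(4g'^2+mgg'+m^2g^2\big)
-\tfrac34m^3g^2-m(f-2j)^2\ \le\ 0\ .
\end{equation}
Also $L\le\frac32g'^2+q^2g^2$, so $L+Q\le\frac32q^2\cA^2$ at all times.
As long as $m\le q$, meaning that $a/q$ is below $r_0$, we have
$L\ge q^2g^2/4$. Then $g^2\le6\cA^2$.

Once $m\ge q$, we use instead
\[
z=|g|+\frac{|g'|}{2m}\ ,\qquad Z=z^2+\frac{Q}{2qm}\ .
\]
Because $\Gamma+\cH\ge2m$, Eq.~(\ref{brane}) gives
$z'\le|j|+q^2z/2m$ almost everywhere. Since $Q\ge0$ and $m$ increases,
\begin{equation}
Z'\le2z|j|+\frac{q^2}mz^2+\frac q2g^2-\frac2qj^2
\le\Big(q+\frac{q^2}m\Big)Z\ .
\end{equation}
Now $d\eta\le dm/m^2$, so the integral of $q+q^2/m$ over this entire
stage is at most $3/2$.

It remains to bound $Z$ when the stage begins. If it begins at $t_1$,
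then $Q=0$ and $Z\le\frac54\cA^2$. Otherwise it begins at $m=q$, where
$z\le\frac54|g|+|f|/2q$ and $L=f^2+q^2g^2/4$. The Cauchy--Schwarz
inequality gives $z^2\le13L/2q^2$, and hence $Z\le\frac{39}4\cA^2$. In
both cases $g^2\le\frac{39}4e^{3/2}\cA^2<49\cA^2$ from then on. This
proves Eq.~(\ref{all2}).

These two bounds also allow radiation initially present in the bulk.
Suppose that ${\cal F}=\int g_\beta^2\,d\beta$, taken along the ray
$\alpha=\alpha_1$, is finite. The derivation of Eq.~(\ref{flux}) then
adds $4w_1{\cal F}$ to $Q_w$. Both proofs go through with $\cA^2$ replaced
by $\cA^2+4m_1H_1{\cal F}/q^2$.

\section{Curved Spatial Sections}\label{curved}

For $k=1$, let $\xi=Y^0$ and $R^2=Y^iY^i+(Y^5)^2$. For $k=-1$, let
$\xi=Y^5$ and $R^2=(Y^0)^2-Y^iY^i$. The Minkowski metric is then
\begin{equation}
ds^2=R^2\big(-d\tau^2+\gamma_{ij}dx^idx^j\big)\ ,\qquad
d\tau^2=k\,\frac{d\xi^2-dR^2}{R^2}\ ,
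\label{product}
\end{equation}
and the brane is given by $R=a$, $\dot\xi=aH_k$ \cite{Deffayet}. The
range $r_\epsilon$ is the maximum of $\int d\tau$ over causal curves on
the bulk side, with the understanding that on the sphere a range of $\pi$
or more reaches every point.

One case can be set aside. If $k=1$, $\epsilon=-1$ and
$\xi_2-\xi_1\ge a_1+a_2$, a signal can pass through $R=0$ and reach the
whole sphere. In all other cases the admissible curves stay a finite
distance from $R=0$.

Replace $R$ by the coordinate $\sigma=Y^AY_A=k(R^2-\xi^2)$. The brane
becomes a graph $\sigma_b(\xi)$, and the bulk is the side
$\epsilon\sigma\ge\epsilon\sigma_b$. Timelike geodesics of $d\tau^2$ are
projections of null geodesics of Eq.~(\ref{product}). Along a null line
of Minkowski space, both $\xi$ and $\sigma$ are affine functions of the
affine parameter. These geodesics are therefore straight in the
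$(\xi,\sigma)$ plane. We claim that {\em the unique maximizing curve is
the one on which $\epsilon\sigma$ is the least concave majorant of
$\epsilon\sigma_b$.}

We use three standard facts \cite{HE}. Causal curves with fixed endpoints
in a compact region of this kind form a compact set. Proper time is upper
semicontinuous on that set. In a convex normal neighborhood, a timelike
geodesic is strictly longer than any other causal curve with the same
endpoints.

A maximizer therefore exists, and it is geodesic wherever it is off the
brane. No such piece is null, because a null line in two dimensions
cannot meet the timelike brane twice. Each piece is thus a straight
timelike chord between two brane points. The maximizer is consequently a
graph $\epsilon\sigma=s(\xi)$, and any two of its points are timelike
separated.

Suppose that $s$ is not concave. Then, for some affine function $l$ and
small $\delta>0$, the function $s-l-\delta\xi^2$ has a local minimum at
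an interior point $\xi_0$. Near that point,
$s\ge l_0+\delta(\xi-\xi_0)^2$, with $l_0$ affine and equality at
$\xi_0$. For small $c>0$, the line $l_0+c$ cuts off an arbitrarily short
arc of the graph. It lies above that arc, and hence in the bulk.
Replacing the arc by this geodesic increases $\int d\tau$, which is a
contradiction. So $s$ is a concave majorant that is affine off the brane,
and it must be the least one.

The range is again the conformal time spent on the brane plus the lengths
of the chords. A chord from $t_a$ to $t_b$ joins null-separated events,
so its length $\chi$ satisfies
\begin{equation}
\frac{a^2(t_a)+a^2(t_b)-\big(\int_{t_a}^{t_b}aH_k\,dt\big)^2}
{2\,a(t_a)\,a(t_b)}=
\begin{cases}\cos\chi\ ,&k=1\ ,\\ \cosh\chi\ ,&k=-1\ .\end{cases}
\end{equation}
Finally, differentiating $d\sigma_b/d\xi=2k(\dot a/H_k-\xi)$ gives
\begin{equation}
\frac{d^2\sigma_b}{d\xi^2}=\frac{2\dot H_k}{a\dot aH_k^3}
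=-\frac{2(\rho+p)}{M_P^2\,a^2H_k^3\,(2H_k-\epsilon/r_0)}\ .
\end{equation}
The brane itself is the maximizer exactly when $\epsilon(\rho+p)\ge0$.
Apart from the case set aside, the criterion (\ref{criterion}) therefore
holds for $k=\pm1$ as well, as long as light has not already covered the
sphere.

\section{Concluding Remarks}

The causal relations between events of an expanding DGP universe with a
Minkowski bulk follow from one construction, a string pulled taut over
the brane trajectory. Shortcuts are governed by the sign of
$\epsilon(\rho+p)$, and the bubble picture of \cite{Lue} is the case in
which $\rho+p$ stays positive. For flat sections, the tensor propagator
extends exactly to the resulting horizon.

This horizon does not set the scale on which perturbations evolve. In the
FLRW phase it is infinite, but tensor modes well outside the photon
horizon and the Hubble radius remain frozen. In the self-accelerating
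phase all tensor modes decay, whether or not signals can reenter the
brane. The large-scale power deficit anticipated in \cite{Lue} is, for
these modes, the factor $e^{-2t/r_0}$.

These conclusions do not carry over automatically to density
perturbations, whose boundary condition is different
\cite{CKSS,SeahraHu}. Nor do they remove the ghost of the
self-accelerating phase \cite{GKS,CGKP}, which lies outside the tensor
sector. Whether nonlinear graviton exchange can use the shortcuts more
effectively than linear waves do remains open.

\end{document}
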